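\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On the largest forest in random P\'olya structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random automorphism splits a uniform random P\'olya tree of size $n$ into a tree of fixed points and many small forests. Gittenberger, Jin and Wallner found the first-order growth of the size $L_n$ of the largest forest.

We determine the law of $L_n$ on its whole range. First, we obtain $\PR(L_n\le m)$ with relative error $O(1/n)$ and $\PR(L_n=m)$ with relative error $O(1/(n-m))$, uniformly in $m$. Second, we deduce a parity-dependent double exponential law with a rate of convergence, and the mean up to $O(1/\log n)$. Third, we show that the law of $L_n$ given the tree remains random in the limit, and we describe it, jointly with the maximum over all automorphisms, by a Poisson process. Finally, we prove versions of the first two results for every outdegree restriction and for unrooted trees.
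\end{abstract}
\maketitle

\section{Introduction}
We begin with the facts on P\'olya trees that we need. We then review what is known about the largest forest and describe the plan of the paper.

\subsection{P\'olya trees}
Let $t_n$ count the rooted unlabelled non-plane trees, or \emph{P\'olya trees}, with $n$ vertices. P\'olya \cite{Polya} showed that $T(z)=\sum_n t_nz^n$ satisfies
\begin{equation}\label{polya}
T(z)=ze^{T(z)}D(z),\qquad D(z)=\sum_{j\ge0}d_jz^j=\exp\Big(\sum_{i\ge2}\frac{T(z^i)}{i}\Big).
\end{equation}
The only dominant singularity of $T$ is $\rho\approx0.33832$, and $T(\rho)=1$. Put
\[
q=\sqrt\rho,\qquad \beta=\log(1/q),\qquad \mu=1+\rho D'(\rho)/D(\rho)\approx1.216.
\]
By Otter \cite{Otter} (see also \cite[Section VII.5]{FS}), $T$ is an analytic function of $\sqrt{1-z/\rho}$ near $\rho$, and
\begin{equation}\label{otter}
T(z)=1-\sqrt{2\mu}\sqrt{1-z/\rho}+\cdots,\qquad t_n=\sqrt{\frac{\mu}{2\pi}}\,n^{-3/2}\rho^{-n}\big(1+O(n^{-1})\big).
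\end{equation}

\subsection{Earlier work on the largest forest}
Choose a P\'olya tree $T_n$ of size $n$ uniformly, and then an automorphism $\sigma$ of $T_n$ uniformly. The fixed points of $\sigma$ form a subtree. At each fixed vertex $v$, the branches moved by $\sigma$ form a forest $F(v)$. Let $L_n$ be the largest size of these forests.

Panagiotou and Stufler \cite{PS} introduced this decomposition to obtain the scaling limit of $T_n$, and proved $L_n=O(\log n)$ with high probability. Gittenberger, Jin and Wallner \cite{GJW} applied Gourdon's work on composition schemes \cite{Gourdon} to show that, for $0<s<1$ and with probability $1-o(1)$,
\begin{equation}\label{gjw}
L_n=\big(1+O((\log n)^{-s})\big)\frac{2\log n}{\log(1/\rho)}.
\end{equation}
They stated the same estimate for trees with restricted outdegrees. Their proof also displays finer formulas for the distribution and the mean, which need correction (see Remark~\ref{rem:corr}).

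The strongest general result that we know to apply here is due to Stufler \cite[Section 3.1]{Gibbs}, who builds on Janson \cite{Janson}. It approximates the largest components of a supercritical composition scheme by the largest of a family of independent variables, up to $o(1)$ in total variation. Together with the asymptotics of $d_j$ in \cite{GJW}, it yields a double exponential approximation for $L_n$ with additive error $o(1)$. Such an approximation does not determine probabilities that tend to zero, and it averages over the tree. Our aim is to remove both limitations.

Following the singularity of a truncated equation is a classical technique; see \cite{Gourdon,PW}, and \cite{HSW} for a uniform singularity analysis of implicitly defined tree series. To reach point probabilities with a relative error, we interpolate between consecutive truncations and analyse the derivative. Poisson approximations for rare patterns in conditioned Galton--Watson trees are given in \cite{KV}. P\'olya trees are not of that type, and our Poisson limit is proved with generating functions.

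\subsection{Outline of the paper}
Section~\ref{S:main} contains the setup and the three main theorems. The first two are proved in Section~\ref{S:max} and the third in Section~\ref{S:fixed}. Section~\ref{S:other} treats outdegree restrictions and unrooted trees, and Section~\ref{S:end} closes the paper.

\section{Basic structures and main results}\label{S:main}
Following \cite{GJW}, a \emph{$D$-forest} is a finite multiset of P\'olya trees in which no tree occurs exactly once. Let $\Dc$ be the set of $D$-forests, including the empty one. For $F\in\Dc$, let $|F|$ be its number of vertices and $k_S$ the multiplicity of the tree $S$ in $F$. Its weight is $w(F)=\prod_S\delta_{k_S}$, where $\delta_k$ is the proportion of derangements in the symmetric group $S_k$. Thus $\delta_0=1$, $\delta_1=0$, $\delta_2=1/2$, and $\delta_k\ge1/3$ for $k\ge2$.

The next lemma restates the decomposition of \cite{PS,GJW}.

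\begin{lemma}\label{L:mark}
Given weights $(x_F)_{F\in\Dc}$ and a tree $T$, let $u(T)$ be the mean of $\prod_{v\text{ fixed}}x_{F(v)}$ over $\Aut(T)$. Then $y=\sum_Tu(T)z^{|T|}$ satisfies
\[
y=ze^y\sum_{F\in\Dc}w(F)x_Fz^{|F|}.
\]
\end{lemma}
\begin{proof}
A uniform automorphism permutes each class of isomorphic root branches uniformly and independently. Given these permutations, it acts on the fixed branches by independent uniform automorphisms. A uniform permutation of $i+k$ objects has exactly $i$ fixed points with probability $\delta_k/i!$. Summing over the numbers $i_S$ of fixed copies and $k_S$ of moved copies of each $S$ gives
\[
y=z\sum_{F\in\Dc}w(F)x_Fz^{|F|}\sum_{(i_S)}\prod_S\frac{(u(S)z^{|S|})^{i_S}}{i_S!},
\]
and the inner sum is $e^y$.
\end{proof}

Taking all $x_F=1$ shows that $d_j=\sum_{|F|=j}w(F)$. Let $D_m(z)=\sum_{j\le m}d_jz^j$, let $\rho_m$ be the positive root of $ezD_m(z)=1$, and put
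\[
\mu_m=1+\frac{\rho_mD_m'(\rho_m)}{D_m(\rho_m)},\qquad Q_{n,m}=\sqrt{\frac{\mu_m}{\mu}}\Big(\frac{\rho}{\rho_m}\Big)^n.
\]
Our first main result covers all values of $L_n$.

\begin{theorem}\label{T:all}
As $n\to\infty$, uniformly in $m$,
\begin{align}
\PR(L_n\le m)&=Q_{n,m}\Big(1+O\Big(\frac1n\Big)\Big), &&m\ge0,\label{cdf}\\
\PR(L_n=m)&=\frac{Q_{n,m}-Q_{n,m-1}}{(1+\frac m{2n})\sqrt{1-\frac mn}}\Big(1+O\Big(\frac1{n-m}\Big)\Big), &&1\le m<n.\label{local}
\end{align}
For $m\ge n/2$, and hence when $n-m$ stays bounded, we have exactly
\begin{equation}\label{exact}
\PR(L_n=m)=\frac{d_m}{t_n}[z^{n-m}]\frac{T(z)}{(1-T(z))D(z)}.
\end{equation}
\end{theorem}

To make this explicit, define for $m\in\Z$ the positive $2$-periodic sequences
\[
\kappa_m=\frac{e\rho}{2\sqrt{\pi\mu}}\big(D(q)+(-1)^mD(-q)\big),\qquad c_m=\sum_{j\ge1}\kappa_{m+j}q^j.
\]
Numerically, $\kappa_0\approx0.826$, $\kappa_1\approx0.074$, $c_0\approx0.487$ and $c_1\approx0.764$. Let $\ell_n$ be the positive solution of $n\ell^{-3/2}q^\ell=1$, so that
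\[
\ell_n=\frac{\log n-\frac32\log\log n+\frac32\log\beta}{\beta}+O\Big(\frac{\log\log n}{\log n}\Big).
\]
Since $c_mq^m$ decreases from $\infty$ to $0$, there is an integer-valued random variable $Z_n$ with
\[
\PR(Z_n\le m)=\exp(-c_mq^{m-\ell_n}),\qquad m\in\Z.
\]

\begin{theorem}\label{T:gumbel}
For each fixed $k\ge0$,
\begin{equation}\label{gumbel}
\sum_{m\in\Z}(1+|m-\ell_n|)^k\,\big|\PR(L_n\le m)-\PR(Z_n\le m)\big|=O\Big(\frac1{\log n}\Big).
\end{equation}
In particular, $\Var L_n=\Var Z_n+O(1/\log n)$ and, with Euler's constant $\gamma_E$,
\begin{equation}\label{mean}
\E L_n=\ell_n+\frac12+\frac{\gamma_E+\frac12\log(c_0c_1)}{\beta}+\Psi(\ell_n)+O\Big(\frac1{\log n}\Big),
\end{equation}
where
\[
\Psi(t)=\sum_{j\ne0}\frac{\Gamma(1-\pi ij/\beta)}{2\pi ij}\big(c_0^{\pi ij/\beta}+(-1)^jc_1^{\pi ij/\beta}\big)e^{\pi ijt}.
\]
If $m-\ell_n\to\infty$ and $n-m\to\infty$, then
\begin{equation}\label{upper}
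\PR(L_n=m)\sim\frac{\kappa_m\,n\,m^{-3/2}\rho^{m/2}}{\sqrt{1-m/n}}.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:corr}
Theorem~\ref{T:gumbel} implies \eqref{gjw}, but it corrects two formulas in \cite[Section 3]{GJW}. There, $\PR(L_n\le m)$ is approximated by $\exp(-cnm^{-3/2}\rho^{m/2})$ with a single constant $c$. In fact the constant depends on the parity of $m$: as $D(-q)>0$, we have $c_1-c_0=q(\kappa_0-\kappa_1)/(1+q)>0$. Also, the $\log\log n$ term of the mean appears there with the opposite sign.
\end{remark}

The variable $L_n$ depends on both the tree and the automorphism. Our third result separates these two sources of randomness. Let $M_n$ be the maximum of the largest forest size over \emph{all} automorphisms of $T_n$.

For $F\in\Dc$, permute each class of equal components uniformly and independently, and let $h_m(F)$ be the probability that the moved components have total size at most $m$. In particular $h_m=0$ for $m<0$. Next, give each P\'olya tree $S$ an independent multiplicity, equal to $k\ge0$ with probability $(1-\rho^{|S|})\rho^{k|S|}$, and discard the trees of multiplicity one. The resulting $D$-forest has law
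\begin{equation}\label{nu}
\nu(F)=\prod_S(1-\rho^{2|S|})\prod_{S\in F}\frac{\rho^{k_S|S|}}{1+\rho^{|S|}}\le\rho^{|F|},
\end{equation}
where the second product runs over the distinct components of $F$.

\begin{theorem}\label{T:quenched}
Put $b_n=2\lfloor\ell_n/2\rfloor$, and let $n\to\infty$ along a sequence on which $\ell_n-b_n\to\theta$. Let $\Pi$ be a Poisson process on $2\Z\times\Dc$ with intensity $\frac2{\sqrt{\pi\mu}}q^{k-\theta}\nu(F)$ at $(k,F)$. Define
\[
M=\max_{(k,F)\in\Pi}(k+|F|),\qquad G(x)=\prod_{(k,F)\in\Pi}\frac{1+h_{x-k}(F)}2\quad(x\in\Z).
\]
Then, in the sense of finite-dimensional distributions,
\[
\Big(M_n-b_n,\ \big(\PR(L_n\le b_n+x\mid T_n)\big)_{x\in\Z}\Big)\longrightarrow\big(M,(G(x))_{x\in\Z}\big).
\]
Almost surely, $M$ is finite and $G$ is a distribution function on $\Z$ that is everywhere positive. None of the random variables $G(x)$ is almost surely constant.
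\end{theorem}

Thus $M_n=\ell_n+O_{\PR}(1)$, and both the tree and the automorphism contribute to the fluctuations of $L_n$. A point $(k,F)$ represents a vertex with two equal branches of total size $b_n+k$, whose other repeated branches form $F$.

\section{The maximal size of a $D$-forest}\label{S:max}
We work with a general functional equation, so that the results also serve in Section~\ref{S:other}. Consider
\[
y=\Phi(z,y),\qquad \Phi(z,y)=\sum_{j\ge0}z^{j+1}\psi_j(y),
\]
under the following assumptions.
\begin{itemize}
\item[(A1)] The $\psi_j$ are entire with nonnegative coefficients, $\psi_0(0)>0$ and $\psi_0''\not\equiv0$. If $g$ is the gcd of the exponents occurring in $\psi_0$, then every exponent $i$ occurring in $\psi_j$ satisfies $g\mid i+j$.
\item[(A2)] For some $r_\infty\le\infty$, the series $\Phi$ converges for $|z|<r_\infty$ and all $y$, and the power series solution $y(z)$ has radius of convergence $r<r_\infty$.
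\item[(A3)] For all $0<u<u'$ there is a constant $K$ with $\psi_j(u')\le K\psi_j(u)$ for every $j$.
\end{itemize}
Below, $\omega$ ranges over the $g$-th roots of unity. By (A1), $\Phi(\omega z,\omega y)=\omega\Phi(z,y)$.

We recall the standard consequences of (A1) and (A2); compare \cite[Section VII.4]{FS}. Since $y\ge\mathrm{const}\cdot zy^i$ on $[0,r)$ for some $i\ge2$, both $r$ and $s=y(r)$ are finite. Pringsheim's theorem and the implicit function theorem give $\Phi_y(r,s)=1$. The coefficients of $y$ vanish unless $n\equiv1\pmod g$. They are positive for all large such $n$, because $y$ dominates the solution of $y=z\psi_0(y)$. Hence $|y(z)|<s$ and $|\Phi_y(z,y(z))|<1$ whenever $|z|\le r$ and $z^g\ne r^g$. We set
\begin{equation}\label{consts}
\mu=r\Phi_z(r,s),\qquad \gamma=\sqrt{\frac{\mu}{2\pi\Phi_{yy}(r,s)}}.
\end{equation}
For P\'olya trees, $\psi_j=d_je^y$ satisfies (A1)--(A3) with $g=1$, $r_\infty=q$, $r=\rho$ and $s=1$. In this case $\mu$ has its earlier meaning and $\gamma=\sqrt{\mu/(2\pi)}$.

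\subsection{Uniform singularity analysis}
Fix a bidisc $B=\{|z|\le r^*,\,|y|\le s^*\}$ with $r<r^*<r_\infty$ and $s<s^*$. Write $\|\cdot\|$ for the supremum norm on $B$.

\begin{lemma}\label{L:unif}
Assume {\rm(A1)} and {\rm(A2)}. There is $\eta>0$ with the following property. Let $\tilde\Phi$ be analytic on $B$ with real coefficients, and suppose that
\[
\tilde\Phi(0,y)=0,\qquad\tilde\Phi(\omega z,\omega y)=\omega\tilde\Phi(z,y),\qquad\|\tilde\Phi-\Phi\|\le\eta.
\]
Let $\tilde y$ be the power series solution of $y=\tilde\Phi(z,y)$, let $\tilde r$ be its radius of convergence, and put $\tilde s=\tilde y(\tilde r)$. Then $\tilde\Phi_y(\tilde r,\tilde s)=1$ and $(\tilde r,\tilde s)=(r,s)+O(\|\tilde\Phi-\Phi\|)$.

Define $\tilde\mu,\tilde\gamma$ as in \eqref{consts}. For $k\ge1$ and $\chi$ analytic on $B$ with $\chi(\omega z,\omega y)=\omega^k\chi(z,y)$,
\begin{align}
[z^k]\chi(z,\tilde y)&=g\tilde\gamma\,k^{-3/2}\tilde r^{-k}\big(\chi_y(\tilde r,\tilde s)+O(\|\chi\|/k)\big),\label{U1}\\
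[z^k]\frac{\chi(z,\tilde y)}{1-\tilde\Phi_y(z,\tilde y)}&=g\frac{\tilde\gamma}{\tilde\mu}\,k^{-1/2}\tilde r^{-k}\big(\chi(\tilde r,\tilde s)+O(\|\chi\|/k)\big).\label{U2}
\end{align}
The implied constants depend only on $\Phi$ and $B$.
\end{lemma}
\begin{proof}
We first work near $(r,s)$. As $\Phi_z(r,s)>0$, for small $\eta$ the equation $y=\tilde\Phi(z,y)$ is locally equivalent to $z=\tilde\zeta(y)$. Here $\tilde\zeta$ is analytic on a fixed disc about $s$, and differs by $O(\|\tilde\Phi-\Phi\|)$ from the function $\zeta$ belonging to $\Phi$. We have $\zeta'(s)=0$ and $\zeta''(s)=-\Phi_{yy}/\Phi_z<0$. So $\tilde\zeta'$ has exactly one zero near $s$, which is simple and real. For now, call it $\tilde s$ and put $\tilde r=\tilde\zeta(\tilde s)$. These numbers satisfy the stated equation and estimate. Inverting $X^2=1-\tilde\zeta(y)/\tilde r$ gives the local solution
\begin{equation}\label{branch}
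y=\tilde H(X)=\tilde s-\sqrt{2\tilde\mu/\tilde\Phi_{yy}(\tilde r,\tilde s)}\;X+\cdots,\qquad X=\sqrt{1-z/\tilde r}.
\end{equation}
The function $\tilde H$ is analytic on a fixed disc and converges uniformly as $\tilde\Phi\to\Phi$. For $\tilde\Phi=\Phi$ this branch is $y(z)$, since $y(z)<s$ on $[0,r)$.

Fix $\varepsilon$ so small that \eqref{branch} applies for $|z-r|\le2\varepsilon$. For $0<\delta<\varepsilon/2$, let $K_\delta$ be the disc $|z|\le r+\delta$ with the open discs $|z-\omega r|<\varepsilon$ removed. If $\delta$ is small, $y(z)$ continues analytically to $K_\delta$ with $|y|<s^*$ and $\Phi_y\ne1$. By compactness and Rouch\'e's theorem, for small $\eta$ and every $z\in K_\delta$ the equation $y=\tilde\Phi(z,y)$ has exactly one root within a fixed small distance of $y(z)$. This root is analytic in $z$, and $|1-\tilde\Phi_y|$ is bounded below along it. It vanishes at $z=0$, so it equals $\tilde y$. By uniqueness it agrees with \eqref{branch} on $K_\delta\cap\{|z-r|\le2\varepsilon\}$.

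We may assume $|\tilde r-r|<\delta/2$. By symmetry, $\tilde y$ is then analytic in the disc $|z|<r+\delta$ slit radially outwards from the points $\omega\tilde r$. This identifies $\tilde r$ and $\tilde s$ with the quantities in the statement. Near $\tilde r$, with all coefficients evaluated at $(\tilde r,\tilde s)$,
\begin{align*}
\chi(z,\tilde y)&=\chi-\chi_y\sqrt{2\tilde\mu/\tilde\Phi_{yy}}\,X+C_1X^2+O(\|\chi\||X|^3),\\
\frac{\chi(z,\tilde y)}{1-\tilde\Phi_y(z,\tilde y)}&=\frac{\chi}{\sqrt{2\tilde\mu\tilde\Phi_{yy}}\,X}+C_2+O(\|\chi\||X|),
\end{align*}
where $C_1,C_2=O(\|\chi\|)$. Away from the points $\omega\tilde r$ both functions are $O(\|\chi\|)$. The $g$ singularities contribute equally to the $k$-th coefficient. The transfer theorems \cite[Theorems VI.3 and VI.5]{FS} now give \eqref{U1} and \eqref{U2}. Their constants depend only on the domain and on the bounds above, so they are uniform.
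\end{proof}

Let $y_m$ solve $y=\sum_{j\le m}z^{j+1}\psi_j(y)$. Let $r_m$ and $\gamma_m$ be the corresponding values of $r$ and $\gamma$, and put
\begin{equation}\label{PQ}
P_{n,m}=\frac{[z^n]y_m}{[z^n]y},\qquad Q_{n,m}=\frac{\gamma_m}{\gamma}\Big(\frac r{r_m}\Big)^n.
\end{equation}

\begin{proposition}\label{P:trunc}
Assume {\rm(A1)--(A3)} and $n\equiv1\pmod g$. Then \eqref{cdf} and \eqref{local} hold with $P_{n,m}$ and $P_{n,m}-P_{n,m-1}$ on their left-hand sides and with $Q_{n,m}$ from \eqref{PQ}.
\end{proposition}
\begin{proof}
For $m\ge1$ and $0\le x\le1$ put
\[
\Phi_{m,x}=\sum_{j<m}z^{j+1}\psi_j(y)+xz^{m+1}\psi_m(y).
\]
Denote its solution by $y_{m,x}$ and its constants by $r(x),s(x),\mu(x),\gamma(x)$. Each $\Phi_{m,x}$ satisfies (A1) and (A2) with $r_\infty=\infty$.

By (A2), $\|\Phi_{m,x}-\Phi\|=O(e^{-\epsilon m})$ for some $\epsilon>0$. So Lemma~\ref{L:unif} applied to $\Phi$ covers all $m$ beyond some $m_0$, and
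\begin{equation}\label{close}
(r(x),s(x),\mu(x),\gamma(x))=(r,s,\mu,\gamma)+O(e^{-\epsilon m}).
\end{equation}
The functions with $m\le m_0$ form a compact family, which finitely many further applications of the lemma cover. Therefore \eqref{U1} and \eqref{U2} hold uniformly in $(m,x)$. Moreover, the four constants stay in a compact subset of $(0,\infty)$, and the partial derivatives of $\Phi_{m,x}$ of order at most three are uniformly bounded at $(r(x),s(x))$. Taking $\chi=y$ in \eqref{U1} proves \eqref{cdf}.

For \eqref{local}, define
\[
\lambda(x)=\frac{r(x)^{m+1}\psi_m(s(x))}{\mu(x)},\qquad Q(x)=\frac{\gamma(x)}{\gamma}\Big(\frac r{r(x)}\Big)^n.
\]
Differentiating the functional equation gives
\[
\partial_xy_{m,x}=\frac{z^{m+1}\psi_m(y_{m,x})}{1-\partial_y\Phi_{m,x}(z,y_{m,x})}.
\]
Apply \eqref{U2} with $k=n-m$ and $\chi=z\psi_m(y)$. This $\chi$ has the required symmetry by (A1), and $\|\chi\|=O(\psi_m(s(x)))$ by (A3). We obtain
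\begin{equation}\label{deriv}
\frac{\partial_x[z^n]y_{m,x}}{[z^n]y}=Q(x)\lambda(x)\frac{n}{\sqrt{1-m/n}}\Big(1+O\Big(\frac1{n-m}\Big)\Big).
\end{equation}

We compare this with $Q'(x)$. By (A3) and Cauchy's estimate, $\psi_m'$ and $\psi_m''$ are $O(\psi_m)$ at $s(x)$. The system $\Phi_{m,x}=y$, $\partial_y\Phi_{m,x}=1$ has nonzero Jacobian at $(r(x),s(x))$. Differentiating its two equations in $x$ gives, in turn,
\begin{equation}\label{rprime}
r'(x)/r(x)=-\lambda(x),\qquad s'(x)=O(\lambda(x)).
\end{equation}
It follows that
\[
\mu'(x)=(m+1)\mu(x)\lambda(x)+O(\lambda(x)),\qquad \frac{d}{dx}\,\partial_y^2\Phi_{m,x}(r(x),s(x))=O(\lambda(x)).
\]
Hence
\begin{equation}\label{Qprime}
Q'(x)=Q(x)\lambda(x)\big(n+\tfrac m2+O(1)\big),
\end{equation}
which is nonnegative for large $n$. Substitute \eqref{Qprime} into \eqref{deriv} and integrate over $0\le x\le1$. As $Q(0)=Q_{n,m-1}$ and $Q(1)=Q_{n,m}$, this gives \eqref{local}.
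\end{proof}

\subsection{Proof of Theorem~\ref{T:all}}
Take $\psi_j=d_je^y$. Lemma~\ref{L:mark} with $x_F=\mathbf 1_{|F|\le m}$ shows that $\PR(L_n\le m)=P_{n,m}$. Each truncation equals its own $y$-derivative, so its solution takes the value $1$ at the singularity. Thus $r_m=\rho_m$ and $\gamma_m=\sqrt{\mu_m/(2\pi)}$, and Proposition~\ref{P:trunc} gives \eqref{cdf} and \eqref{local}.

If $m\ge n/2$, at most one forest has size at least $m$. Then $\PR(L_n=m)$ is the expected number of forests of size $m$. Marking these forests in Lemma~\ref{L:mark} and differentiating gives \eqref{exact}. \qed

\subsection{Proof of Theorem~\ref{T:gumbel}}
We need a coefficient estimate. For $E=D$ it is contained in \cite[Section 4.3]{GJW}.

\begin{lemma}\label{L:coef}
Let $E(z)=\sum e_mz^m=e^{aT(z^2)}\xi(z)$, where $a>0$ and $\xi$ is analytic for $|z|<\rho^{1/3}$. Then
\[
e_m=2a\sqrt{\mu/\pi}\;m^{-3/2}q^{-m}\Big(\sum_{j\equiv m\ (\mathrm{mod}\ 2)}e_jq^j+O(m^{-1})\Big).
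\]
\end{lemma}
\begin{proof}
The only possible singularities in $|z|\le q$ are $\pm q$. There, \eqref{otter} gives an expansion in powers of $\sqrt{1\mp z/q}$ that starts with $E(\pm q)\big(1-2a\sqrt\mu\sqrt{1\mp z/q}\big)$. Transfer these two expansions, and note that $E(q)+(-1)^mE(-q)$ is twice the sum in the statement.
\end{proof}

For comparison, if $j\equiv m\pmod2$ is fixed and $m\to\infty$, then \eqref{otter} gives
\begin{equation}\label{twin}
t_{(m-j)/2}\sim2\sqrt{\mu/\pi}\;m^{-3/2}q^{j-m}.
\end{equation}

Lemma~\ref{L:coef} with $E=D$ and $a=1/2$, combined with \eqref{close}, shows that uniformly in $x$,
\begin{equation}\label{lambda}
\lambda(x)=\big(\kappa_m+O(m^{-1})\big)m^{-3/2}q^m.
\end{equation}
By \eqref{rprime}, $\log(\rho_{m-1}/\rho_m)=\int_0^1\lambda(x)\,dx$. Summing over all indices larger than $m$ gives
\begin{equation}\label{shift}
\log(\rho_m/\rho)=c_mm^{-3/2}q^m\big(1+O(m^{-1})\big).
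\end{equation}
If $m-\ell_n\to\infty$, then $Q(x)\to1$ uniformly, by \eqref{close} and \eqref{shift}. Integrating \eqref{deriv} then proves \eqref{upper}. In general $Q(x)=O(1)$ and $n/(n-m)\le m+1$, so the same integral gives
\begin{equation}\label{crude}
\PR(L_n=m)=O(nq^m).
\end{equation}

We turn to \eqref{gumbel} and write $\ell=\ell_n$. Suppose first that $|m-\ell|\le\ell/2$. Put $\Lambda=n\log(\rho_m/\rho)$ and $\Lambda_0=c_mq^{m-\ell}$. By \eqref{shift},
\[
\Lambda/\Lambda_0=(\ell/m)^{3/2}\big(1+O(1/\ell)\big).
\]
This ratio is $1+O((1+|m-\ell|)/\ell)$, and it is at least $1/2$ for large $n$. Since $\Lambda_0e^{-\Lambda_0/2}=O(q^{|m-\ell|})$, equations \eqref{cdf} and \eqref{close} yield
\[
\big|\PR(L_n\le m)-e^{-\Lambda_0}\big|=O\Big(\frac{1+|m-\ell|}{\ell}\,q^{|m-\ell|}+\frac1n+e^{-\epsilon\ell/2}\Big).
\]
So these $m$ contribute $O(1/\ell)$ to \eqref{gumbel}.

For $0\le m<\ell/2$, monotonicity in $m$ bounds both distribution functions by $O(\exp(-cq^{-\ell/2}))$ for some $c>0$. For $m<0$ only the doubly exponential tail of $Z_n$ remains. For $m>3\ell/2$, both upper tails are $O(\ell^{3/2}q^{m-\ell})$ by \eqref{crude}. These ranges contribute $o(1/\ell)$, which proves \eqref{gumbel}. Summation by parts shows that the moments of $L_n-\ell$ and $Z_n-\ell$ of any fixed order differ by $O(1/\ell)$.

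It remains to compute $\E Z_n$. Let $Y$ be a standard Gumbel variable, and put $x_a=\ell+(Y+\log c_a)/\beta$ for $a\in\{0,1\}$. We may realise $Z_n$ so that $Z_n\le m$ if and only if $m\ge x_{m\bmod2}$. The least even and the least odd such $m$ add up to $2Z_n+1$. Hence
\[
Z_n=\lceil x_0/2\rceil+\lceil(x_1-1)/2\rceil.
\]
For $t\notin\Z$ we have $\lceil t\rceil=t+\frac12+\sum_{j\ne0}e^{2\pi ijt}/(2\pi ij)$, with bounded symmetric partial sums. Taking expectations, with $\E Y=\gamma_E$ and $\E e^{itY}=\Gamma(1-it)$, gives \eqref{mean}. \qed

\begin{remark}
The parity effect can be read off from the shape of the largest forest. By Lemma~\ref{L:mark}, the forests are independent given their sizes, and one of size $m$ has law $w(F)/d_m$. For fixed $F'$ and large $m$, it consists of $F'$ and two copies of a tree of size $(m-|F'|)/2$ with probability $w(F')t_{(m-|F'|)/2}/(2d_m)$. Let $m\to\infty$ with the parity of $|F'|$. By Lemma~\ref{L:coef} and \eqref{twin}, this probability tends to $w(F')q^{|F'|}/\sum_{j\equiv m}d_jq^j$, and these limits sum to one. So a large forest is a pair of equal uniform trees together with a remainder of bounded size in probability. An odd total size forces the remainder to be nonempty. This is an instance of the giant component phenomenon discussed in \cite{Gourdon,Gibbs}.
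\end{remark}

\section{$D$-forests in a given tree}\label{S:fixed}
The decomposition of Lemma~\ref{L:mark} does not record equal branches that $\sigma$ leaves in place, so we need a second one. For any vertex $v$ of a tree, let $R(v)\in\Dc$ be the multiset of branches at $v$ with those of multiplicity one deleted.

\begin{lemma}\label{L:prod}
For $m\ge0$,
\[
\PR(L_n\le m\mid T_n)=\prod_{v\in T_n}h_m(R(v)).
\]
Consequently, $M_n=\max_v|R(v)|$.
\end{lemma}
\begin{proof}
Let $H(T)$ be the probability that a uniform automorphism of $T$ has no forest larger than $m$. Condition on the permutation of the root branches. If the moved branches have total size above $m$, the event fails. Otherwise its conditional probability is the product of $H(S)$ over the fixed branches $S$. In that case every moved branch has size at most $m$, and hence $H(S)=1$. So the product may be taken over all branches, and
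\[
H(T)=h_m(R(\mathrm{root}))\prod_SH(S).
\]
Induction gives the formula. The last assertion follows because $h_m(F)=1$ if and only if $|F|\le m$.
\end{proof}

Let $e_j$ be the unweighted number of $D$-forests of size $j$. Their generating function is
\[
E(z)=\prod_S\Big(1+\frac{z^{2|S|}}{1-z^{|S|}}\Big)=\prod_S\frac{1+z^{3|S|}}{1-z^{2|S|}},
\]
so Lemma~\ref{L:coef} applies with $a=1$. Together with \eqref{nu}, it shows that
\begin{equation}\label{nutail}
\nu(|F|>m)=O(m^{-3/2}q^m).
\end{equation}

\begin{proposition}\label{P:poisson}
Let $m=\ell_n+O(1)$. Uniformly over all $h:\Dc\to[0,1]$ with $h(F)=1$ for $|F|\le m$,
\[
\E\prod_{v\in T_n}h(R(v))=\exp\Big(-\frac n\mu\sum_{F\in\Dc}(1-h(F))\nu(F)\Big)+o(1).
\]
\end{proposition}
\begin{proof}
Put $u(S)=\prod_{v\in S}h(R(v))$, $\alpha_S=u(S)z^{|S|}$ and $\tilde y=\sum_S\alpha_S$. Note that $u(S)=1$ for $|S|\le m$. Define
\[
\nu_z(F)=\prod_S(1-\alpha_S^2)\prod_{S\in F}\frac{\alpha_S^{k_S}}{1+\alpha_S},\qquad\Delta(z)=\sum_F(1-h(F))\nu_z(F).
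\]
Multiplying out gives $\sum_F\nu_z(F)=1$. The multisets of root branches with repeated part $F$ have total weight
\[
\prod_{S\in F}\alpha_S^{k_S}\prod_{S\notin F}(1+\alpha_S)=\nu_z(F)\prod_S(1-\alpha_S)^{-1}.
\]
Therefore $\tilde y=\tilde W(z)e^{\tilde y}$, where
\[
\tilde W(z)=z\,(1-\Delta(z))\exp\Big(\sum_{i\ge2}\frac1i\sum_S\alpha_S^i\Big).
\]

Fix $\rho<r^*<t<q$ and let $|z|\le r^*$. The exponent above differs from $\log D(z)$ by
\[
O\Big(\sum_{|S|>m}|z|^{2|S|}\Big)=O\big((|z|^2/\rho)^m\big).
\]
Also
\[
|\Delta(z)|\le\Big(\frac{r^*}t\Big)^m\prod_S(1+t^{2|S|})\prod_S\Big(1+\frac{t^{2|S|}}{(1-t^{|S|})^2}\Big),
\]
and both products converge. So $\tilde W(z)\to zD(z)$ uniformly in $|z|\le r^*$ and in $h$. Lemma~\ref{L:unif} applies to $\tilde\Phi=\tilde W(z)e^y$ and gives
\[
\frac{[z^n]\tilde y}{t_n}=(1+o(1))\Big(\frac\rho{\tilde r}\Big)^n,\qquad e\tilde W(\tilde r)=1,\qquad\tilde r\to\rho.
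\]

To locate $\tilde r$, we evaluate $\tilde W$ at $\rho$. The measure $\nu_\rho$ is constructed like $\nu$, but with geometric parameters $u(S)\rho^{|S|}$. The parameters agree for $|S|\le m$. Under either law, a tree of size above $m$ is repeated with probability at most $\sum_{|S|>m}\rho^{2|S|}=O(\rho^m)$. Hence the two laws are at total variation distance $O(\rho^m)$. Since $e\rho D(\rho)=1$, we get
\[
1-e\tilde W(\rho)=\sum_F(1-h(F))\nu(F)+O(\rho^m).
\]
The sum is $O(1/n)$ by \eqref{nutail}, and $n\rho^m\to0$. Between $\rho$ and $\tilde r$ we have $e\tilde W'=\mu/\rho+o(1)$. The mean value theorem therefore gives
\[
n\log(\tilde r/\rho)=\frac n\mu\sum_F(1-h(F))\nu(F)+o(1).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{T:quenched}}
The expected number of points of $\Pi$ with $k+|F|>x$ is $O\big(q^x\sum_F\nu(F)q^{-|F|}\big)$. By \eqref{nu} this is $O(q^xE(q))$, which is finite and tends to $0$ as $x\to\infty$. Only these points affect $G(x)$, each by a factor in $[1/2,1)$. So almost surely $M<\infty$, $G(x)>0$ for all $x$, and $G(x)\to1$ as $x\to\infty$.

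Each point with $k>x$ contributes the factor $1/2$, and the number of such points tends to infinity as $x\to-\infty$. Thus the nondecreasing function $G$ is a distribution function. The event $\{G(x)=1\}=\{M\le x\}$ has probability strictly between $0$ and $1$, so $G(x)$ is not almost surely constant.

Fix integers $x_1,\dots,x_p$, repetitions allowed, and $x_0\in\Z\cup\{\infty\}$, with at least one $x_i$ finite. We apply Proposition~\ref{P:poisson} with $m=b_n+\min_ix_i$ and
\[
h(F)=\mathbf 1_{|F|\le b_n+x_0}\prod_{i=1}^ph_{b_n+x_i}(F).
\]
By Lemma~\ref{L:prod}, its left-hand side is
\begin{equation}\label{mixed}
\E\Big[\mathbf 1_{M_n\le b_n+x_0}\prod_{i=1}^p\PR(L_n\le b_n+x_i\mid T_n)\Big].
\end{equation}

Fix $K$, and call a forest of size above $m$ \emph{good} if it equals $\{S,S\}\cup F'$ with $F'\in\Dc$ and $|F'|\le K$. For large $n$ we have $|S|>K$, so this representation is unique. The number of good forests of size $j$ is
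\[
\sum_{i\le K,\ i\equiv j\ (\mathrm{mod}\ 2)}e_i\,t_{(j-i)/2}.
\]
By Lemma~\ref{L:coef} and \eqref{twin}, the other forests of size $j$ number at most $(\varepsilon_K+o(1))j^{-3/2}q^{-j}$, where $\varepsilon_K\to0$ as $K\to\infty$. By \eqref{nu}, they contribute $O(\varepsilon_K)+o(1)$ to $\frac n\mu\sum_F(1-h(F))\nu(F)$.

For a good forest write $2|S|=b_n+k$. Then $k$ is even and bounded below. The two copies of $S$ are exchanged with probability $1/2$, so for large $n$
\[
h(\{S,S\}\cup F')=\mathbf 1_{k+|F'|\le x_0}\prod_{i=1}^p\frac{1+h_{x_i-k}(F')}2=:\bar h(k,F').
\]
By \eqref{nu} we have $\nu(\{S,S\}\cup F')=\nu(F')\rho^{2|S|}/(1+\rho^{|S|})$. Since $nb_n^{-3/2}q^{b_n}\to q^{-\theta}$, \eqref{twin} gives
\[
\frac n\mu\sum_{S:\ 2|S|=b_n+k}\nu(\{S,S\}\cup F')\longrightarrow\frac2{\sqrt{\pi\mu}}q^{k-\theta}\nu(F'),
\]
and the left-hand side is $O(q^k)$ uniformly in $n$. Let $n\to\infty$, using dominated convergence, and then $K\to\infty$. We find that \eqref{mixed} tends to
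\[
\exp\Big(-\frac2{\sqrt{\pi\mu}}\sum_{k\in2\Z}\sum_{F'\in\Dc}q^{k-\theta}\nu(F')\big(1-\bar h(k,F')\big)\Big)=\E\Big[\mathbf 1_{M\le x_0}\prod_{i=1}^pG(x_i)\Big].
\]
The equality is the exponential formula for Poisson processes. All the indicators and conditional probabilities lie in $[0,1]$, so convergence of their mixed moments proves the theorem. \qed

\section{Other P\'olya structures}\label{S:other}
\subsection{P\'olya trees with outdegree restriction}
Let $\Omega$ be a set of nonnegative integers containing $0$ and some integer at least $2$, and put $g=\gcd\Omega$. Let $A(z)=\sum a_nz^n$ count the P\'olya trees with all outdegrees in $\Omega$. Its radius of convergence $\tau$ satisfies $0<\tau<1$; see \cite{BBY,PS}. For $n\equiv1\pmod g$, let $L_n^\Omega$ be the analogue of $L_n$. Define
\[
\psi_j(y)=\sum_{|F|=j}w(F)\sum_{i\ge0:\ i+\#F\in\Omega}\frac{y^i}{i!},
\]
where $F$ runs over the $D$-forests made of such trees and $\#F$ is the number of components.

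\begin{theorem}\label{T:omega}
For every such $\Omega$, formulas \eqref{cdf} and \eqref{local} hold for $L_n^\Omega$, with $Q_{n,m}$ given by \eqref{PQ}. The estimate \eqref{gumbel} holds as well, with $q=\sqrt\tau$ and $c_m=\sum_{j\ge1}\kappa_{m+j}q^j>0$, where $(\kappa_m)$ is the $2g$-periodic sequence \eqref{kappaomega}.
\end{theorem}
\begin{proof}
Keeping track of the root degree in the proof of Lemma~\ref{L:mark} shows that $A=\Phi(z,A)$ and $\PR(L_n^\Omega\le m)=P_{n,m}$. We check the assumptions of Proposition~\ref{P:trunc}.

We have $\psi_0=\sum_{i\in\Omega}y^i/i!$. Every tree has size $1$ modulo $g$, so $|F|\equiv\#F\pmod g$. This gives (A1). For $y>0$,
\begin{equation}\label{dom}
\psi_j(y)\le e^y[z^j]\exp\Big(\sum_{i\ge2}A(z^i)/i\Big),
\end{equation}
which gives (A2) with $r=\tau$ and $r_\infty=\sqrt\tau$. By Lemma~\ref{L:unif} and its proof, $A$ has square-root singularities at the points $\omega\tau$, and $a_n\sim g\gamma n^{-3/2}\tau^{-n}$. Singularity analysis then shows that the coefficient in \eqref{dom} is $O(j^{-3/2}\tau^{-j/2})$.

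If $\Omega$ is finite, (A3) holds because the $\psi_j$ have bounded degree. If $\Omega$ is infinite, fix $k\in\Omega$ with $k\ge2g+3$. For large $j$, choose $p\in\{2,\dots,2g+1\}$ with $j-p\equiv2\pmod{2g}$. A forest made of $p$ single vertices and two copies of a tree of size $(j-p)/2$ has weight at least $1/6$. Hence
\[
\psi_j(u)\ge\frac{a_{(j-p)/2}}6\,\frac{u^{k-p-2}}{(k-p-2)!}\ge c(u)\,j^{-3/2}\tau^{-j/2}
\]
with $c(u)>0$. Together with \eqref{dom}, this proves (A3) for large $j$, and finitely many $j$ only affect the constant. So Proposition~\ref{P:trunc} gives the first assertion.

For the second, put $s=A(\tau)$ and write $\Phi(z,s)=z\,\mathcal G(z,A(z^2))$, where
\[
\mathcal G(z,t)=\sum_{k\in\Omega}Z\big(S_k;s,t,A(z^3),\dots,A(z^k)\big)
\]
and $Z$ is the cycle index. The function $\mathcal G$ is analytic for $|z|<\tau^{1/3}$ and all $t$. At the points $z=\zeta\sqrt\tau$ with $\zeta^{2g}=1$ we have
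\[
A(z^2)=\zeta^2\Big(s-2\sqrt{2\pi}\,\gamma\sqrt{1-z/(\zeta\sqrt\tau)}+\cdots\Big).
\]
Singularity analysis yields $\tau^{m+1}\psi_m(s)/\mu=(\kappa_m+O(1/m))m^{-3/2}\tau^{m/2}$, where
\begin{equation}\label{kappaomega}
\kappa_m=\frac{\sqrt2\,\gamma\tau}{\mu}\sum_{\zeta^{2g}=1}\zeta^{2-m}\,\mathcal G_t(\zeta\sqrt\tau,\zeta^2s).
\end{equation}
These numbers are nonnegative because $\psi_m(s)\ge0$. For $k\in\Omega$ with $k\ge2$ and even $m$, we have $\psi_m(s)\ge\frac12a_{m/2}s^{k-2}/(k-2)!$. Thus $\kappa_2>0$, and so all $c_m$ are positive. Now \eqref{close} and (A3) give \eqref{lambda}. The proof of \eqref{gumbel} used only \eqref{lambda}, the positivity of the periodic sequence $c_m$, and the estimates from the proof of Proposition~\ref{P:trunc}. It therefore applies here.
\end{proof}

\subsection{Unrooted trees}
Choose an unrooted unlabelled tree with $n$ vertices uniformly, and then a uniform automorphism. If there are fixed vertices, they form a subtree, and we let $L_n^\circ$ be the largest size of a forest attached to one of them. Otherwise put $L_n^\circ=n$. With the constants of Section~\ref{S:main}, let
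\[
Q^\circ_{n,m}=(\mu_m/\mu)^{3/2}(\rho/\rho_m)^n.
\]

\begin{theorem}
Uniformly for $0\le m<n$ we have $\PR(L_n^\circ\le m)=Q^\circ_{n,m}(1+O(1/n))$. Uniformly for $1\le m<n$,
\[
\PR(L_n^\circ=m)=\frac{Q^\circ_{n,m}-Q^\circ_{n,m-1}}{(1+\frac{3m}{2n})(1-\frac mn)^{3/2}}\Big(1+O\Big(\frac1{n-m}\Big)\Big).
\]
Moreover, \eqref{gumbel} and \eqref{mean} hold for $L_n^\circ$ with the same $Z_n$.
\end{theorem}
\begin{proof}
We sort automorphisms by their number of fixed points, as in Stufler \cite{Equiv}. By the orbit--stabiliser theorem, summing the average of a function of $\sigma$ over all inequivalent rootings of a tree gives its average over the full group, weighted by the number of fixed points.

Put $W=\sum_Fw(F)x_Fz^{|F|+1}$. In the rooted case, Lemma~\ref{L:mark} gives the series $C(W)=\sum_NN^{N-1}W^N/N!$, where $N$ counts the fixed points. So the unrooted series of automorphisms with a fixed point is $U(W)$, where
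\[
U(t)=\sum_{N\ge1}\frac{N^{N-2}}{N!}t^N=C(t)-\tfrac12C(t)^2,\qquad U'(t)=e^{C(t)}.
\]
By Otter's formula \cite{Otter}, unrooted trees are counted by $U(zD(z))+\frac12T(z^2)$.

Take $W=zD_{m-1}(z)+xd_mz^{m+1}$, with the notation of Proposition~\ref{P:trunc}. Then
\[
z\partial_zU(W)=zW'(z)e^{y_{m,x}},\qquad \partial_xU(W)=d_mz^{m+1}e^{y_{m,x}}.
\]
Two applications of \eqref{U1} give
\begin{align*}
[z^n]U(W)&=\gamma(x)\mu(x)n^{-5/2}r(x)^{-n}\big(1+O(1/n)\big),\\
\partial_x[z^n]U(W)&=\gamma(x)\mu(x)\lambda(x)(n-m)^{-3/2}r(x)^{-n}\big(1+O(1/(n-m))\big).
\end{align*}
In the same way, the number of unrooted trees is $\gamma\mu n^{-5/2}\rho^{-n}(1+O(1/n))$. This proves the first formula.

For $Q^\circ(x)=(\mu(x)/\mu)^{3/2}(\rho/r(x))^n$, the computation that led to \eqref{Qprime} gives
\[
(Q^\circ)'(x)=Q^\circ(x)\lambda(x)\big(n+\tfrac{3m}2+O(1)\big).
\]
Integration over $x$ proves the second formula. It also gives \eqref{crude} for $m<n$, since $(1-m/n)^{-3/2}\le(m+1)^{3/2}$. For $m=n$, the bound \eqref{crude} comes from the term $\frac12T(z^2)$. The proofs of \eqref{gumbel} and \eqref{mean} now apply unchanged.
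\end{proof}

\section{Conclusion}\label{S:end}
The estimate \eqref{gjw} has been replaced by asymptotics for every value of $L_n$, from the exponentially unlikely event that all forests are small to the case where one forest fills almost the whole tree. The correction factor in \eqref{local} is the same for all outdegree restrictions, and changes only when the root is forgotten.

We have proved the conditional limit of Theorem~\ref{T:quenched} only for unrestricted rooted trees, and without a rate. It would be interesting to find its analogue for the structures of Section~\ref{S:other}, and the large deviations of $L_n$ in a typical given tree.

\end{document}
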